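\documentclass[DIV=12,10pt]{scrartcl}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cc}{\mathcal{C}}
\newcommand{\odd}{[\text{$d$ odd}]}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Cayley graph diameters for fixed cycle types: exact values and the onset of quasipolynomiality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D_n$ be the Cayley graph diameter for the conjugacy class of $S_n$ with a fixed cycle type of support size $b$. Smolensky proved that $D_n$ is eventually affine on residue classes, with no bound on the starting point. We compute the slope from explicit linear programs and determine $D_n$ up to an absolute additive constant for every $n>b$. From a degree at most quadratic in $b$ onwards, we give $D_n$ exactly in terms of a packing problem for integers. We show that the affine behaviour starts by degree $\exp(O(\sqrt b\log b))$, and that for some cycle types it does not start before degree $\exp(c\sqrt b)$.
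\end{abstract}

\section*{Introduction}

A \emph{type} is a finite multiset $\kappa$ of integers $\ge2$, called its parts. Write $|\kappa|$ for the sum and $\#\kappa$ for the number of the parts, and put
\[
\tau(\kappa)=|\kappa|-\#\kappa,\qquad \sigma(\kappa)=|\kappa|+\#\kappa .
\]
Types are added as multisets, and $r^s$ has $s$ parts equal to $r$. Fix a non-empty type $\lambda=(\lambda_1,\dots,\lambda_h)$ with set of distinct parts $J$, and put
\[
b=|\lambda|,\qquad d=\tau(\lambda),\qquad L=\max J,\qquad u=\min J-1 .
\]
For $n>b$, let $\cc=\cc_{\lambda,n}$ be the class of elements of $S_n$ whose non-trivial cycles have lengths $\lambda_1,\dots,\lambda_h$. It generates $S_n$ or $A_n$ according as $d$ is odd or even. Let $D_n$ be the diameter of its Cayley graph.

A.~Smolensky \cite[Theorem~1]{Sm} proved that $D_n$ is \emph{eventually affine PORC}: there are a \emph{starting point} $N$, a \emph{period} $P$ and an integer $p>0$ with $D_{n+P}=D_n+p$ for all $n\ge N$. That proof expresses the slope $p/P$ through a set of words whose existence comes from Dickson's lemma. It obtains $N$ from the stabilization of a monotone sequence, and so does not bound it. We make the theorem explicit and find how late the starting point can be.

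\begin{definition}
A pair of types $(\kappa,\mu)$ with $\kappa\ne\varnothing$ is a \emph{block} if
\[
v(\kappa,\mu)=1+\tfrac12\big(\tau(\kappa)+\tau(\mu)\big)
\]
is an integer not less than $|\mu|$ and $\max\kappa$. The block is \emph{tight} if $v(\kappa,\mu)=|\mu|$. A type $\mu$ is \emph{$q$-admissible} if $\tau(\mu)\equiv qd\pmod2$, and \emph{$q$-feasible} if $(q\lambda,\mu)$ is a sum of blocks. Let $F(q)$ be the least value of $|\mu|$ over the $q$-admissible types that are not $q$-feasible.
\end{definition}

\begin{definition}
For $r\ge2$, an \emph{$r$-pattern} is a type $\kappa$ such that $(\kappa,r^s)$ is a tight block for some $s$, that is, $\tau(\kappa)+2=(r+1)s$ and $\max\kappa\le rs$. Identifying types with their multiplicity vectors, and letting $\kappa$ run over the $r$-patterns with parts in $J$, set
\[
\omega_r=\max\Big\{\sum_\kappa x_\kappa \ \Big|\ x_\kappa\ge0,\ \sum_\kappa x_\kappa\kappa\le\lambda\Big\},\quad
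\beta_r=\frac{r}{r+1}(d+2\omega_r),\quad
\beta=\min\Big(d,\min_{2\le r<L}\beta_r\Big).
\]
\end{definition}

Only patterns with $s<2L$ are needed (\cref{lem:minimal}), so these linear programs are finite. Let $q_\lambda$ be the least integer $q\ge4$ with $(2q-3)u>L+1$. Thus $q_\lambda\le L/2+3$, and $q_\lambda=4$ if $L\le5u-2$. All implied constants in this paper are absolute.

\begin{theorem}\label{thm:main}
The following hold for every non-trivial cycle type $\lambda$.
\begin{enumerate}
\item For all $n>b$,
\[
\frac{n-3}{\beta}<D_n-\odd<\frac n\beta+4 .
\]
\item For all $n\ge(q_\lambda-1)\beta+3$,
\[
D_n=\odd+\min\{q\ge1\mid F(q)>n\}.
\]
\item The sequence $D_n$ is affine PORC with slope $1/\beta$ from a starting point
\[
N\le b^{O(|J|)}\le\exp\big(O(\sqrt b\log b)\big).
\]
One can take $P\le b^{O(|J|)}$ if all parts of $\lambda$ are at least $4$, and $P\le b^{O(b|J|)}$ in general.
\end{enumerate}
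\end{theorem}

In the tables of \cite{Sm} the affine behaviour usually appears to begin almost at once. Nevertheless, the bound on $N$ is optimal up to the logarithm in the exponent.

\begin{theorem}\label{thm:sharp}
There is $c>0$ such that, for every sufficiently large $B$, the cycle types with $b\le B$ include one for which every starting point is at least $\exp(c\sqrt B)$, and one, with all parts at least $4$, for which every period is at least $\exp(c\sqrt B)$.
\end{theorem}

The exact formula comes from a description of the powers of $\cc$.

\begin{theorem}\label{thm:powers}
If $n>b$ and $q\ge q_\lambda$, then $\cc^q$ consists precisely of the elements of $S_n$ of $q$-feasible type.
\end{theorem}

Here $q_\lambda$ cannot be replaced by $q_\lambda-3$ (\cref{rmk:range}). Below the range of \cref{thm:main}(2) we determine $D_n$ only as in part~(1), and we do not know whether the bound $P\le b^{O(|J|)}$ persists when $\lambda$ has parts $2$ or $3$.

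The results relate to earlier work as follows.
\begin{itemize}
\item For general classes, the work of Y.~Dvir \cite{Dv} and of M.~Liebeck and A.~Shalev \cite{LS} gives $D_n$ up to a multiplicative constant. The error in \cref{thm:main}(1) is additive.
\item G.~Moran \cite{Mo} described $\cc^q$ for involutions and $q\ge3$.
\item The largest $n$ for which every element of $A_n$ is a product of $q$ cycles of length $\ell$ was found by H.~Kishnani, R.~Kundu and S.~C.~Mishra \cite{KKM1,KKM2}, following \cite{Be,HKL08}. \Cref{sec:explicit} extends their formulas to odd permutations and to the types $\ell^h$. This gives the exact diameters for cycles of even length, left undetermined in \cite{Sm}.
\item \Cref{sec:explicit} also proves the slopes conjectured in \cite[Section~3]{Sm} for $2^x{\cdot}3^y{\cdot}4^z$, $5{\cdot}2$ and $6{\cdot}2$.
\item From \cite{Sm} we borrow the splitting of a word into connected components, the use of linear programming for the targets $r^s$, the baseline words, and the two ways of reducing a target: shortening a long cycle and deleting equal short cycles.
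\end{itemize}

\section{Proof of \cref{thm:powers}}

For a permutation $g$, the symbols $|g|$, $\tau(g)$, $\sigma(g)$ and the word ``admissible'' refer to its type. We often use
\[
\sigma(\mu)\le\tfrac32|\mu|,\qquad \sigma(\mu)\le3\tau(\mu),\qquad L\le d+1\le b\le2d,\qquad \tfrac23d\le\beta\le d .
\]
Since $2(v(\kappa,\mu)-|\mu|)=\tau(\kappa)+2-\sigma(\mu)$, the tight blocks are the pairs with
\begin{equation}\label{eq:tight}
\sigma(\mu)=\tau(\kappa)+2,\qquad \max\kappa\le|\mu|,
\end{equation}
and all other blocks satisfy $\sigma(\mu)\le\tau(\kappa)$. A tight block with $\#\kappa=1$ has $\mu=\kappa$.

We need four known facts. Conjugacy classes commute as sets, so the order of the factors in (B)--(D) is immaterial.
\begin{itemize}
\item[(A)] (Riemann--Hurwitz; see \cite{EKS}.) If $x_1,\dots,x_j$ generate a transitive subgroup of $S_v$, then $\tau(x_1\cdots x_j)+\sum\tau(x_i)$ is even and at least $2v-2$.
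\item[(B)] \cite[Proposition~5.2]{EKS} Let $\pi_1,\dots,\pi_j$ be types with $|\pi_i|\le k$. If $\sum\tau(\pi_i)-(k-1)$ is even and non-negative, then a $k$-cycle is a product of elements of $S_k$ of types $\pi_1,\dots,\pi_j$.
\item[(C)] (\cite{Bo}; see also \cite[Proposition~2.1]{SX}.) Suppose that two partitions of $v$ have together $k+1$ parts, with greatest common divisor $e$. If $k\le v/e$, then some two elements of $S_v$ with these cycle lengths, fixed points included, have a $k$-cycle as their product.
\item[(D)] \cite[Theorem~7]{HKL04} Let $g\in S_n$ and $2\le k_1,k_2\le n$. If $|k_1-k_2|\le\tau(g)$ and $k_1+k_2-\sigma(g)$ is even and non-negative, then $g$ is the product of a $k_1$-cycle and a $k_2$-cycle of $S_n$.
\end{itemize}

Feasibility only records what (A) says about the individual cycles of a word. The main task is to reassemble such cycles into $q$ generators, with disjoint cycles inside each generator. An edge colouring will do this.

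\begin{lemma}\leavevmode\label{lem:blocks}
\begin{enumerate}
\item Every element of $\cc^q$ has $q$-feasible type.
\item If $(q\lambda,\mu)$ is a sum of blocks, $k$ of which are tight, then $\mu$ is $q$-admissible and $\sigma(\mu)\le qd+2k$.
\item For $q\ge2$, a $q$-admissible type $\mu$ is $q$-feasible if and only if $\sigma(\mu)\le qd+2$ or $(q\lambda,\mu)$ is a sum of tight blocks.
\end{enumerate}
\end{lemma}
\begin{proof}
Split the $q$ factors into their cycles, and consider a non-trivial orbit of the group generated by all these cycles. Let $\kappa$ list the lengths of the cycles lying in it, and let $\mu'$ be the type of the product on it. The orbit has at least $\max(|\mu'|,\max\kappa)$ letters. By (A), $v(\kappa,\mu')$ is an integer not less than the number of letters. This proves (1). Part (2) follows by summing over the blocks.

The sum of two blocks with values $v_1,v_2$ of $v$ has $v=v_1+v_2-1$, so it is a block unless both are tight. Hence a decomposition with the fewest blocks consists of tight blocks or of one block, and in the latter case $\sigma(\mu)\le qd+2$. Conversely, this inequality makes $(q\lambda,\mu)$ a block, since $v(q\lambda,\mu)\ge d+1\ge L$.
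\end{proof}

In the next lemma the factors are merged into two long cycles, as is done for cycle classes in \cite{HKL08,KKM1}.

\begin{lemma}\label{lem:slack}
Let $n>b$ and $q\ge4$. If $g\in S_n$ is $q$-admissible and $\sigma(g)\le qd+2$, then $g\in\cc^q$.
\end{lemma}
\begin{proof}
By (B), $\cc^j$ contains the $k$-cycles whenever $b\le k\le\min(n,jd+1)$ and $k\equiv jd+1\pmod 2$. Put $j_1=\lceil q/2\rceil$ and $j_2=\lfloor q/2\rfloor$. Choose first $k_2$ and then $k_1$ as large as possible subject to $k_i\equiv j_id+1\pmod2$ and
\[
k_2\le\min(n,j_2d+1),\qquad k_1\le\min\big(n,j_1d+1,k_2+\tau(g)\big).
\]
Then $k_2=j_2d+1$ or $k_2\ge n-1$. Since $k_2+\tau(g)\equiv j_1d+1\pmod 2$, also $k_1\in\{j_1d+1,k_2+\tau(g)\}$ or $k_1\ge n-1$. Thus $k_1,k_2\ge b$. Moreover, $-1\le k_1-k_2\le\tau(g)$ and $k_1-k_2\equiv\tau(g)\pmod 2$, so $|k_1-k_2|\le\tau(g)$. By (D), it remains to show that $k_1+k_2\ge\sigma(g)$.

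If $k_2\ge n-1$, then $k_1+k_2\ge2n-2\ge\lfloor3n/2\rfloor\ge\sigma(g)$. So let $k_2=j_2d+1$. If $k_1=j_1d+1$, then $k_1+k_2=qd+2$. If $k_1=k_2+\tau(g)<j_1d+1$, then $\tau(g)<d$ and $\sigma(g)<3d<k_1+k_2$. Otherwise $n-1\le k_1\le j_1d-1$, and $k_1+k_2\ge n+j_2d\ge5n/3$.
\end{proof}

\begin{lemma}\label{lem:tight}
Let $q\ge4$, let $g\in S_n$ have type $\mu$, and let $(q\lambda,\mu)$ be a sum of tight blocks $(\kappa,\mu')$. Suppose that $q\ge q_\lambda$, or that every $\kappa$ with more than $q$ parts contains its largest part at least three times. Then $g\in\cc^q$.
\end{lemma}
\begin{proof}
In each block, list the parts of $\kappa$ as $\ell_1\ge\ell_2\ge\cdots$ and cut the list into consecutive groups of $q$, the last one possibly shorter. (This device is familiar from scheduling, cf.~\cite{ST}.) Form a bipartite multigraph in which each of the $q$ copies of $\lambda_i$ is an edge from the index $i$ to the group containing that copy. By K\H{o}nig's theorem it has a proper edge colouring with $q$ colours. Every colour occurs on exactly one copy of each $\lambda_i$.

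Fix a block $(\kappa,\mu')$, put $v=|\mu'|$ and $c=\#\mu'$, and let $\pi_j$ consist of the parts of $\kappa$ of colour $j$. It suffices to write an element of $S_v$ of type $\mu'$ as a product of elements of $S_v$ of types $\pi_1,\dots,\pi_q$. Indeed, different blocks occupy disjoint sets of letters, so the factors of one colour then form an element of $\cc$.

We claim that every $\pi_j$ is the type of a $v$-cycle or has $|\pi_j|<v$. This is clear if $\#\kappa\le q$, since then $\#\pi_j\le1$. Otherwise put $\delta=\tau(\kappa)-(\ell_1-1)\ge qu$. Then
\[
|\pi_j|\le\ell_1+\ell_{q+1}+\ell_{2q+1}+\dots\le\ell_1+\frac{|\kappa|-\ell_1}{q}\le\ell_1+\frac{(u+1)\delta}{qu},
\]
while $v\ge\frac23\sigma(\mu')=\frac23(\ell_1+\delta+1)$. So it is enough that
\[
\ell_1-2<\delta\Big(2-\frac{3(u+1)}{qu}\Big).
\]
The bracket is at least $1/2$. If $q\ge q_\lambda$, the right side is at least $(2q-3)u-3>L-2$. If $\ell_1$ occurs three times, then $\delta\ge2(\ell_1-1)$ and the right side is at least $\ell_1-1$. The claim follows.

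For a set $S$ of colours put $\tau_S=\sum_{j\in S}\tau(\pi_j)$. The numbers $\#\pi_j$ differ by at most one, so $|\pi_j|\le\tau(\pi_j)+\tau(\pi_{j'})+1$ for $j\ne j'$. By (B), if $|S|\ge2$, then a cycle of length $\tau_S+1$ is a product, on its own letters, of elements of types $\pi_j$, $j\in S$.

Number the colours so that $\tau(\pi_1)$ is largest, and recall that $\sum_j\tau(\pi_j)=v+c-2$. Let $S$ be the shortest non-empty initial segment with $\tau_S\ge c-1$, and let $S'$ be its complement. Then $\tau_{S'}\le v-1$. If $S=\{1\}$, put $\pi=\pi_1$. Otherwise $\tau(\pi_1)\le c-2$, so $\tau_S\le2c-4\le v-4$ and $\tau_{S'}>\tau(\pi_1)$; in this case let $\pi$ have the single part $\tau_S+1$. In both cases $|S'|\ge2$.

As partitions of $v$, the types $\pi$ and $\mu'$ have together $(v-\tau_S)+c=k+1$ parts, where $k=\tau_{S'}+1\le v$. Either $|\pi|<v$ and the greatest common divisor $e$ of these parts is $1$, or $\pi=(v)$ and $k=c\le v/e$. By (C), an element of type $\mu'$ is the product of an element of type $\pi$ and a $k$-cycle. The first factor is supplied by the colours in $S$ and the second by those in $S'$.
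\end{proof}

\begin{proof}[Proof of \cref{thm:powers}]
Feasibility is necessary by \cref{lem:blocks}(1). It is sufficient by \cref{lem:blocks}(3) and \cref{lem:slack,lem:tight}.
\end{proof}

\begin{remark}\label{rmk:range}
Let $q\ge1$, $\ell=6q+2$ and $\lambda=(\ell,4)$, so that $q_\lambda=q+3$. The type $\mu=\ell^{q-1}{\cdot}2^{3q+1}$ is $q$-feasible: take $(\ell{\cdot}4^q,2^{3q+1})$ and $q-1$ blocks $(\ell,\ell)$. Suppose it occurs in $\cc^q$. As $\sigma(\mu)=qd+2q$, at least $q$ orbits give tight blocks. Reducing \eqref{eq:tight} modulo $3$ shows that each of them contains an $\ell$-cycle of a generator. As $|\mu|=q\ell$, each has exactly $\ell$ letters. The one carrying $2^{3q+1}$ contains all $q$ of the $4$-cycles, by \eqref{eq:tight}. Then two cycles of one generator intersect, a contradiction.
\end{remark}

\section{Proof of \cref{thm:main}}

We first show that $F(q)-\beta q$ is bounded, and then that it is periodic from a controlled point on.

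\begin{lemma}\label{lem:minimal}
An $r$-pattern $\kappa$ with parts in $J$ that contains no smaller $r$-pattern has $s<2L$, and hence $\tau(\kappa)<2L(r+1)$.
\end{lemma}
\begin{proof}
If $s\ge2L$, then $\kappa$ has more than $r+1$ parts. Among any $r+1$ of them there is a non-empty subcollection with $\tau$ divisible by $r+1$. Deleting it lowers $s$ by less than $L$, and so leaves an $r$-pattern.
\end{proof}

\begin{lemma}\label{lem:lower}
For $q\ge1$ and $r\ge2$ one has $F(q)\le qd+3$ and $F(q)<\beta_rq+4$.
\end{lemma}
\begin{proof}
The patterns occurring in a decomposition of $q\lambda$ number at most $q\omega_r$. So, by \cref{lem:blocks}(2), a $q$-feasible type $\mu$ with $j$ parts different from $r$ satisfies
\begin{equation}\label{eq:obstruction}
\sigma(\mu)\le qd+2\lfloor q\omega_r\rfloor+2j .
\end{equation}
Write $S=qd+2\lfloor q\omega_r\rfloor+4=(r+1)s+e$ with $0\le e\le r$. Take $\mu=r^s{\cdot}(e-1)$ if $e\ge3$, and $\mu=r^{s-1}{\cdot}(r+e)$ otherwise. Then $\sigma(\mu)=S$, so $\mu$ is $q$-admissible and violates \eqref{eq:obstruction}. Also $|\mu|\le(rS+2)/(r+1)<\beta_rq+4$. The type with the single part $qd+3$ is $q$-admissible and allows at most one tight block, so it is not $q$-feasible either.
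\end{proof}

The opposite bound is obtained by rounding a vertex of a linear program, as is usual in bin packing. A block lost in the rounding costs only $2$ in \cref{lem:blocks}(2), however large it is.

\begin{lemma}\label{lem:upper}
Let $n>b$ and $q\ge4$. If $g\in S_n$ is $q$-admissible and $|g|\le\beta(q-3)$, then $g\in\cc^q$.
\end{lemma}
\begin{proof}
We use induction on $q$. By \cref{lem:slack} we may assume $\sigma(g)=qd+2+2k$ with $k\ge1$. In particular $\tau(g)>d$.

Suppose that $g$ has $h$ cycles of length at least $L$. Write the $i$-th of them, on its own letters, as a $\lambda_i$-cycle times a cycle shorter by $\lambda_i-1$. Then $g\in\cc g'$ with $0<|g'|\le|g|-d\le\beta(q-4)$, and induction applies to $g'$.

Now suppose that there are at most $h-1$ such cycles. For $2\le r<L$, let $c_r$ be the number of $r$-cycles of $g$, and put $t_r=rc_r/\beta_r$. Then $\sum t_r\le q-3$ and $(r+1)c_r=t_r(d+2\omega_r)$. With $X=\sum t_r\omega_r$, this gives
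\[
\sigma(g)\le d|g|/\beta+2X+h-1,\qquad\text{so}\qquad 2k\le2X+h-3-3d .
\]
Consider non-negative weights on the tight blocks $(\kappa,r^s)$, where $2\le r<L$ and $\kappa$ is a minimal $r$-pattern. Require that the weighted sum of the $\kappa$ be at most $(q-3)\lambda$, and that at most $c_r$ parts $r$ be used on the right, for every $r$. Multiplying an optimal solution for each $\omega_r$ by $t_r$ gives such a system of total weight $X$, because it uses at most $t_r(d+2\omega_r)/(r+1)=c_r$ parts $r$.

There are $|J|+L-2$ constraints, so some system of maximal total weight has at most that many non-zero weights. Round them down. Then discard the blocks with $\#\kappa>q$, of which there are at most $h-1$. At least $X-|J|-L-h+3$ blocks remain. This is at least $k$ provided that $2|J|+2L+3h\le3d+9$, which follows from
\[
d-h=\sum_i(\lambda_i-2)\ge(L-2)+(|J|-2)\qquad\text{and}\qquad L+|J|\ge3 .
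\]
Subtract exactly $k$ of these blocks from $(q\lambda,\mu)$, where $\mu$ is the type of $g$. The remainder $(\kappa,\mu')$ has $\sigma(\mu')=\tau(\kappa)+2$ and $\kappa\ge3\lambda$. Hence $|\mu'|\ge2d\ge L$, and it is a tight block containing its largest part three times. \Cref{lem:tight} finishes the proof.
\end{proof}

By \cref{lem:blocks,lem:upper}, $F(q)\ge\beta(q-3)$. Comparison with \cref{lem:lower} shows that $\beta_r\ge\beta$ for \emph{all} $r\ge2$. Put $Q_n=\min\{q\ge1\mid F(q)>n\}$.

\begin{proof}[Proof of \cref{thm:main}, parts (1) and (2)]
We claim that
\begin{equation}\label{eq:lower}
D_n-\odd\ge Q_n>(n-3)/\beta\qquad\text{for all }n>b.
\end{equation}
The second inequality follows from \cref{lem:lower}. For the first, put $q=D_n-\odd$. Note that $D_n\ge2$, since $\langle\cc\rangle$ contains two different non-trivial types. A $q$-admissible $g\in S_n$ lies in $\cc^j$ for some $j\le q$ with $(q-j)d$ even. If $j\ge1$, its type is $j$-feasible, and adding $(q-j)\lambda$ to a block with $L\in\kappa$ shows that it is $q$-feasible. If $j=0$, then $q\ge2$ and \cref{lem:blocks}(3) gives the same conclusion. Thus $F(q)>n$, proving \eqref{eq:lower}.

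Conversely, if $\cc^q$ contains every $q$-admissible element of $S_n$, then $D_n\le q+\odd$. By \cref{lem:upper} this holds for $q=\lceil n/\beta\rceil+3$, which proves (1). In the range of (2) we have $n>b$ and $Q_n\ge q_\lambda$, so by \cref{thm:powers} it holds for $q=Q_n$.
\end{proof}

For part (3), call a number \emph{small} if it is at most $b^{O(|J|)}$. The pairs $(\ell^{r+1},r^{\ell-1})$, which correspond to the baseline words of \cite{Sm}, are blocks with $\sigma(\mu)=\tau(\kappa)$. We call them \emph{baseline blocks}.

\begin{lemma}\label{lem:steps}
For $2\le r\le d+1$ there are small positive integers $p_r,s_r$ such that $rs_r=p_r\beta_r$ and $r^{s_r}$ is $p_r$-feasible.
\end{lemma}
\begin{proof}
Take an optimal vertex $(x_\kappa)$ of the program for $\omega_r$ restricted to minimal patterns. By \cref{lem:minimal} and Cramer's rule it has a small common denominator. Let $p_r$ be $r+1$ times this denominator, and take $p_rx_\kappa$ copies of each block $(\kappa,r^s)$. The unused parts of $p_r\lambda$ have multiplicities divisible by $r+1$, so they fill baseline blocks. The resulting type $r^{s_r}$ has $(r+1)s_r=p_r(d+2\omega_r)$.
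\end{proof}

Consider pairs $(\mu,q)$, where $q\in\mathbb Z$ and $\mu$ is $q$-admissible. Such a pair is \emph{good} if $q\ge0$ and $\mu$ is $q$-feasible, and \emph{bad} otherwise. Its \emph{excess} is $|\mu|-\beta q$. By \cref{lem:upper}, bad pairs have excess at least $-3\beta$.

For $2\le r\le d+1$, an \emph{$r$-step} replaces $(\mu,q)$ by $(\mu+r^{s_r},q+p_r)$. An \emph{$\infty$-step} increases one part of $\mu$ by $d$ and increases $q$ by $1$. Put $p_\infty=1$ and $\beta_\infty=d$, and let $\Pi$ be the largest of all the $p_r$ and $s_r$. An $r$-step raises the excess by $p_r(\beta_r-\beta)$. This is $0$ or at least $1/\Pi$, because $p_r\beta_r$ is an integer and $\beta$ has denominator at most $\Pi$.

Steps take good pairs to good pairs: for an $\infty$-step, add $\lambda$ to the block containing the part concerned. Hence undoing a step takes bad pairs to bad pairs. Call a bad pair \emph{$r$-stable} if it remains bad after any number of $r$-steps. For $r=\infty$, here and in the next lemma, all steps are applied to one chosen part.

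\begin{lemma}\label{lem:ray}
Let $B\ge1$ and $|\mu_0|,|q_0|\le B$, and let $(\mu_t,q_t)$ arise from $(\mu_0,q_0)$ by $t$ $r$-steps. If $(\mu_t,q_t)$ is good for some $t$, then it is good for some $t\le b^{O(|J|)}B$.
\end{lemma}
\begin{proof}
Take the least such $t$. We may assume $t\ge B+3$, so that $q_{t-1}\ge2$. Steps do not decrease $\sigma(\mu)-qd$. So minimality and \cref{lem:blocks}(3) exclude $\sigma(\mu_t)\le q_td+2$, and $(q_t\lambda,\mu_t)$ is a sum of tight blocks.

Let $r=\infty$. The blocks not containing the chosen part use at most $\sigma(\mu_0)\le2B$ parts of $q_t\lambda$. If $q_t>2B$, the remaining block contains a copy of $\lambda$. Delete this copy and shorten the chosen part by $d$. That part still exceeds $L$, so the block stays tight, contrary to minimality. Hence $t\le3B$.

Let $r$ be finite. If a tight block $(\kappa,\mu')$ has at least $2b$ parts $r$ in $\mu'$, then $\tau(\kappa)>(r+1)d$, so some $\ell$ occurs at least $r+1$ times in $\kappa$. Subtracting $(\ell^{r+1},r^{\ell-1})$ leaves a tight block. We may therefore write $(q_t\lambda,\mu_t)$ as a sum of tight and baseline blocks, each with fewer than $2b$ parts $r$ in $\mu'$.

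Attach to a block the vector in $\mathbb Z^{|J|+1}$ formed by $\kappa$ and the multiplicity of $r$ in $\mu'$. At most $B$ blocks have a part other than $r$ in $\mu'$, and the sum of their vectors has entries $O(b^2B)$. Keep these blocks fixed. Let $a_1,\dots,a_k$ be the vectors of all tight or baseline blocks $(\kappa,r^s)$ with $s<2b$ and parts of $\kappa$ in $J$. Their entries are $O(b^2)$, so $k$ is small. Completing the fixed blocks by such blocks to $(q_{t'}\lambda,\mu_{t'})$ means solving
\[
z_1a_1+\dots+z_ka_k-t'(p_r\lambda,s_r)=w
\]
in non-negative integers $z_i,t'$, for a fixed vector $w$ with entries $O(b^2B)$. There is a solution with $t'=t$.

An integral linear system in $k+1$ unknowns that is solvable in non-negative integers has such a solution with all coordinates at most $(k+2)\Delta$, where $\Delta\ge1$ bounds the absolute values of the minors of its augmented matrix \cite[Theorem~17.1]{Sch}. Our matrix has $|J|+1$ rows, and all columns but two have entries $O(b^2)$. Hence we can take $\Delta\le b^{O(|J|)}B$.
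\end{proof}

\begin{lemma}\label{lem:periodic}
There are small $B\le B'$ with the following property. For $q\ge B'$, the number $F(q)-\beta q$ is the least excess of a pair $(\mu_0,q_0)$ with $|q_0|\le B$ that is $r$-stable for some $r$ satisfying $\beta_r=\beta$ and $q_0\equiv q\pmod{p_r}$.
\end{lemma}
\begin{proof}
Applying $r$-steps to such a pair gives a bad pair $(\mu,q)$ of the same excess. So it suffices to find one whose excess is at most $F(q)-\beta q$.

Put $B=4\Pi^2b^2$. Let $T$ be a small integer exceeding both $\Pi(3\beta+4)$ and the bound of \cref{lem:ray} for this $B$. Take a bad pair $(\mu,q)$ with $|\mu|=F(q)\ge\beta(q-3)$. Its excess is less than $4$. Once $q$ exceeds a suitable small $B'$, one of two cases occurs.

\emph{Some part of $\mu$ is at least $Td+2$.} Choose this part and put $r=\infty$. On the other parts, undo all possible $\infty$-steps and then all possible finite steps. Finally undo all possible $\infty$-steps on the chosen part.

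\emph{More than $(T+1)\Pi$ parts are congruent modulo $d$ to the same $r\in\{2,\dots,d+1\}$.} Undo $\infty$-steps in batches of $p_r$ for as long as possible. Now fewer than $\Pi$ parts exceed $d+1$, their sum is at most $\Pi(2d+1)$, and at least $T\Pi$ parts equal $r$. For each finite $r'\ne r$, undo $r'$-steps in batches of $p_r$ for as long as possible. Finally undo all possible $r$-steps.

In both cases we reach a bad pair $(\mu_0,q_0)$ with $q_0\equiv q\pmod{p_r}$ and $|\mu_0|\le2\Pi^2b^2$, and the final stage undoes at least $T$ $r$-steps. Throughout the process the excess does not increase and stays in $[-3\beta,4)$. This gives $|q_0|\le B$. Since $T>\Pi(3\beta+4)$, it also forces $\beta_r=\beta$. The pair is still bad after $T$ $r$-steps, so it is $r$-stable by \cref{lem:ray}.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}, part (3)]
Let $p$ be the least common multiple of the $p_r$ with $\beta_r=\beta$. Then $P=\beta p$ is an integer, and $F(q+p)=F(q)+P$ for $q\ge B'$ by \cref{lem:periodic}. For $n\ge\beta(B'+q_\lambda)+3$, inequality \eqref{eq:lower} gives $Q_n>B'$ and $Q_{n+P}>B'+p$. Hence $Q_{n+P}=Q_n+p$, and $D_{n+P}=D_n+p$ by part (2). This starting point is small, and $|J|<\sqrt{2b}$.

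There are at most $b$ values of $r$, so $P\le b^{O(b|J|)}$. If all parts of $\lambda$ are at least $4$, every $2$-pattern has at least two parts. Then $\omega_2\le h/2\le d/6$ and $\beta\le8d/9$. Since $\beta_r\ge rd/(r+1)$, only $r\le8$ can have $\beta_r=\beta$, so $P$ is small.
\end{proof}

\begin{corollary}\label{cor:generic}
If $2\in J$ and $\beta_r>d$ for all finite $r$, then $D_n=\odd+\lceil(n-2)/d\rceil$ for all sufficiently large $n$.
\end{corollary}
\begin{proof}
For large $q$, \cref{lem:periodic} shows that $F(q)-qd$ is the excess of an $\infty$-stable pair $(\mu_0,q_0)$. Suppose $\tau(\mu_0)\le q_0d$. After sufficiently many steps, each part $r$ other than the chosen one can be given its own block $(2^{r-1},r)$, and what remains is also a block. This contradicts stability. So $\tau(\mu_0)\ge q_0d+2$, and the excess is at least $3$. By \cref{lem:lower}, $F(q)=qd+3$ for large $q$, and \cref{thm:main}(2) applies.
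\end{proof}

\section{Proof of \cref{thm:sharp}}

The idea is to make $\omega_2$ exceed an integer by an exponentially small amount. In this section a part $\ell$ is said to have \emph{weight} $\ell-1$. A type is a $2$-pattern if and only if its total weight is $1$ modulo $3$ and its largest weight is at most $2\delta+1$, where $\delta$ is the sum of the other weights. A \emph{price vector} on a set of parts is a non-negative linear function $f$ on types with those parts such that $f(\kappa)\ge1$ for every $2$-pattern $\kappa$. By linear programming duality, $\omega_2(\lambda)$ is the least price of $\lambda$. A part of weight $1$ modulo $3$ always costs at least $1/4$, since four copies of it form a pattern.

\begin{lemma}\label{lem:gadget}
For every $m\ge1$ there is a type $\gamma$, with all parts greater than $100$ and not divisible by $3$, such that $W=\tau(\gamma)=O(m^2)$ and
\[
\omega_2(\gamma)=K+\varepsilon,\qquad K\in\mathbb Z,\qquad K\equiv W\pmod3,\qquad 0<\varepsilon\le2^{-m}.
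\]
\end{lemma}
\begin{proof}
Put $k=5m+1$, and consider the parts of weights
\[
x_i=60k+9i,\qquad y_i=90k+6i,\qquad z_i=300k+30i-5\qquad(0\le i\le k).
\]
We name parts by their weights. In any pattern, the number of parts $z_i$ is $1$ modulo $3$. A type with just one such part $z_i$ is a pattern if and only if its other weights sum to at least $150k+15i-3$. In particular,
\begin{equation}\label{eq:triples}
\{x_j,y_{j'},z_i\}\text{ is a pattern}\iff3j+2j'\ge5i-1 .
\end{equation}
By \cref{lem:minimal}, the price vectors form a polyhedron in $\mathbb R^{3k+3}$. Let $\Phi$ be the bounded face on which $f(x_i)+f(y_i)+f(z_i)=1$ for all $i$.

With $\eta=2^{-k}/20$, the face $\Phi$ contains the vector
\begin{equation}\label{eq:point}
f(x_i)=0.2+2^i\eta,\qquad f(y_i)=0.3+2^i\eta,\qquad f(z_i)=0.5-2^{i+1}\eta .
\end{equation}
Indeed, $f(z_i)\ge0.4$, so only patterns with a single part $z_i$ need checking. Suppose such a pattern has $a$ parts $x_j$ and $a'$ parts $y_{j'}$. If $2a+3a'\ge6$, its price is at least $1$. The case $2a+3a'\le4$ cannot occur, as these parts would weigh at most $138k$. If $a=a'=1$, then \eqref{eq:triples} gives $j=j'=i$ or $\max(j,j')>i$, and the price is again at least $1$.

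For $f\in\Phi$, put $X_i=f(x_i)-f(x_{i-1})$ and $Y_i=f(y_i)-f(y_{i-1})$. Compare $\{x_i,y_i,z_i\}$ with the patterns \eqref{eq:triples} for $(j,j')=(i+1,i)$, $(i-1,i+1)$ and $(i+1,i-2)$. Whenever the indices are in range, this gives
\[
X_{i+1}\ge0,\qquad Y_{i+1}\ge X_i,\qquad X_{i+1}\ge Y_i+Y_{i-1}.
\]
The pattern with $(j,j')=(i,i+1)$ gives $Y_{i+1}\ge0$. Hence $X_{i+2}\ge X_i$ and $X_{i+3}\ge X_{i+1}+X_i$, so that $X_{i+5}\ge X_{i+3}+X_{i+2}\ge2X_i$. As $X_k\le1$, we get $X_1\le2^{-m}$ on $\Phi$. Since $X_1>0$ at \eqref{eq:point}, there is a vertex $f^*$ of $\Phi$ at which $\varepsilon=X_1$ lies in $(0,2^{-m}]$.

The point $f^*$ is a vertex of the whole polyhedron. So there is a basis $a_1,\dots,a_{3k+3}$ of $\mathbb R^{3k+3}$ in which each $a_j$ is either a minimal pattern with $f^*(a_j)=1$ or a single part with $f^*(a_j)=0$. A part of price $0$ is not one of the $z_i$. Thus $\tau(a_j)\equiv f^*(a_j)\pmod3$ in both cases. Let $\phi$ be the difference of the multiplicity vectors of $\{x_1\}$ and $\{x_0\}$. Write $\phi=\sum t_ja_j$, and put
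\[
\gamma=\sum_j\big(t_j-\lfloor t_j\rfloor\big)a_j=\phi-\sum_j\lfloor t_j\rfloor a_j .
\]
This is a non-negative integer vector, that is, a type. The first expression exhibits a fractional packing of patterns in $\gamma$ of total size $f^*(\gamma)$, so $\omega_2(\gamma)=f^*(\gamma)$. It also gives $W=O(k^2)$, because $\tau(a_j)=O(k)$ by \cref{lem:minimal}. The second expression gives $f^*(\gamma)=K+\varepsilon$ with $K=-\sum\lfloor t_j\rfloor f^*(a_j)$. Finally, $W=9-\sum\lfloor t_j\rfloor\tau(a_j)\equiv K\pmod3$.
\end{proof}

\begin{proof}[Proof of \cref{thm:sharp}]
Let $m\ge4$ and take $\gamma$ from \cref{lem:gadget}. Note that $0\le K<\omega_2(\gamma)\le\#\gamma\le W/100$. It is enough to obtain the lower bound $2^{m-2}$, in both assertions, with types of support size $O(m^2)$.

For the type $\gamma$ we have $\beta_2<3W/4\le\beta_r$ for $r\ge3$, so $\beta=\frac23(W+2K+2\varepsilon)$. If $D_{n+P}=D_n+p$ for large $n$, then $P=\beta p$ by \cref{thm:main}(1). Hence $4\varepsilon p$ is a positive integer, and $P\ge p\ge2^{m-2}$.

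For the starting point, take $\lambda=\gamma+2^a+3^{a'}$, where $a=(W-4K)/3>W/4$ and $a'\in\{W,W+1\}$ is chosen so that $d=W+a+2a'$ is not divisible by $4$. Extend an optimal price vector for $\gamma$ by giving the parts $2$ and $3$ the prices $1$ and $1/2$. This is a price vector: a pattern with no part $2$ and exactly one part $3$ has at least two parts of weight $1$ modulo $3$. As $(2)$ and $(3,3)$ are patterns, $\omega_2(\lambda)=K+\varepsilon+a+a'/2$. By the choice of $a$,
\[
\beta_2=d+\tfrac43\varepsilon .
\]

Next we show that $\beta_r>d$, or equivalently $2r\omega_r>d$, for $r\ge3$. Every type of total weight $r-1$ is an $r$-pattern. If $r$ is odd, or if $a'\le a(r-2)/2$, then $2^a+3^{a'}$ is a non-negative combination of such patterns. Then $2r\omega_r>2(a+2a')>d$. Otherwise use $a$ patterns $2{\cdot}3^{(r-2)/2}$, and spend the remaining parts $3$ on the pattern $3^r$. This gives $2r\omega_r\ge(r+2)a+2a'>d$.

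By \cref{cor:generic}, $D_n=\odd+\lceil(n-2)/d\rceil$ for large $n$. If $D_{n+P}=D_n+p$ for all $n\ge N$, then $P=dp$, so this formula holds for all $n\ge N$. Now choose $q\in[2^{m-2},2^{m-1}]$ with $qd\equiv2\pmod4$, and put $n=qd+2$. The type $2^{n/2}$ is $q$-admissible. It is not $q$-feasible, since \eqref{eq:obstruction} would give $n\le q\beta_2\le qd+2/3$. So $F(q)\le n$. By \cref{lem:lower}, also $F(q')\le n$ for $q'<q$. Now \eqref{eq:lower} gives $D_n-\odd>q=\lceil(n-2)/d\rceil$. Therefore $N>n>2^{m-2}$.
\end{proof}

\section{Explicit diameters and slopes}\label{sec:explicit}

\Cref{thm:sharp} limits how simple a general formula can be, but for many types the packing problem can be solved by hand.

\begin{corollary}\label{cor:equal}
Let $\lambda=\ell^h$ with $\ell\ge4$, and put $\nu=\lfloor2\ell/3\rfloor$. For $n\ge3h\nu+3$, one has $D_n=\odd+\lceil T_n/h\rceil$, where
\[
T_n=\begin{cases}
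\lceil(n-1)/\nu\rceil+[n\equiv\nu+1\pmod{2\nu}], & \ell\equiv0\pmod3,\\
\lceil(n-2)/\nu\rceil, & \ell\equiv1\pmod3,\\
\lceil(n-1)/\nu\rceil+[n\equiv\nu+1\pmod{4\nu}], & \ell\equiv2\pmod3.
\end{cases}
\]
\end{corollary}
For $h=1$ and odd $\ell$ this is the formula that follows from \cite{KKM1,KKM2}.
\begin{proof}
The least $j$ for which $\ell^j$ is a $2$-pattern is $j=2,\infty,4$ for $\ell\equiv0,1,2\pmod3$, respectively. For $t=hq\ge2$, put $K=\lfloor(t-2)/j\rfloor$ and $S=t(\ell-1)+2K+4$. We claim that $F(q)=\lceil2S/3\rceil$. This number equals $\nu t+3$ if $j=\infty$, and $\nu t+2-[t\equiv1\pmod j]$ otherwise.

Take $\mu=2^s{\cdot}(2+i)$ with $i\in\{0,1,2\}$ and $\sigma(\mu)=S$. Then $|\mu|=\lceil2S/3\rceil$. No part of $\mu$ equals $\ell$, as $i=1$ when $\ell=4$. In a decomposition of $(\ell^t,\mu)$, every tight block would thus use at least two parts $\ell$, and all but one would use at least $j$. There would be at most $K+1$ tight blocks, contradicting \cref{lem:blocks}(2).

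Conversely, let $\mu$ be $q$-admissible with $|\mu|<2S/3$. Then $\sigma(\mu)=t(\ell-1)+2+2k$ with $k\le K$. By \cref{lem:blocks}(3) we may assume $k\ge1$, so $j$ is finite and $|\mu|\le\nu t+1$. It suffices to split off $k$ tight blocks with $\kappa=\ell^j$: at least two parts $\ell$ are left, so the remainder satisfies \eqref{eq:tight}. As in \cite{KKM1}, we estimate the numbers $c_r$ of parts $r$ in $\mu$. If $\ell\ne6$, then $\theta=3\ell-3-4\nu\ge0$, and
\[
c_2\ge3\sigma(\mu)-4|\mu|\ge6k+t\theta\ge k(6+j\theta)=kj\nu/2 .
\]
So we can use $k$ blocks $(\ell^j,2^{j\nu/2})$. If $\ell=6$, then $2c_2+c_3\ge4\sigma(\mu)-5|\mu|>8k$. This forces $\lfloor c_2/4\rfloor+\lfloor c_3/3\rfloor\ge k$, and we can use the blocks $(6^2,2^4)$ and $(6^2,3^3)$. The claim is proved.

It follows that $\beta=h\nu$. Since $q_\lambda=4$, \cref{thm:main}(2) gives the formula.
\end{proof}

The slopes $1/\beta$ of several mixed types can be read off directly.
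\begin{itemize}
\item For $\lambda=2^x{\cdot}3^y{\cdot}4^z$, every $2$-pattern contains $(2)$ or $(3,3)$, so $\omega_2=x+y/2$ and $\beta_2=2(x+y+z)$. The $3$-patterns $(2,2)$, $(3)$ and $(4,4)$ give $\beta_3\ge d$. Hence $\beta=\min\big(x+2y+3z,\,2(x+y+z)\big)$, as conjectured in \cite{Sm}.
\item For $5{\cdot}2$, patterns with equal parts give $\omega_2\ge5/4$, $\omega_3\ge1/2$ and $\omega_4\ge5/6$. Every $3$-pattern contains $(2,2)$, so $\omega_3=1/2$ and $\beta=9/2$. For $6{\cdot}2$ one finds in the same way $\omega_2\ge3/2$, $\omega_3\ge1$, $\omega_4=1/3$ and $\omega_5\ge3/4$, so $\beta=16/3$. Both values were observed numerically in \cite{Sm}.
\item Suppose that all parts are at least $9$ and $L\le2\min J$, and let $h_i$ count the parts congruent to $i$ modulo $3$. Then
\[
\beta=\sum_{i=1}^h\lfloor2\lambda_i/3\rfloor+\min(h_1,h_2).
\]
Indeed, $\beta_2\le\frac23(d+h)\le\frac34d$, so $\beta=\beta_2$. The patterns with residues $(0,0)$, $(1,2)$ and $(2,2,2,2)$ give $\omega_2\ge h_0/2+h_2/4+\frac34\min(h_1,h_2)$. Assigning the prices $\frac12,0,1$ or $\frac12,\frac34,\frac14$ to the residues $0,1,2$ shows that equality holds.
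\end{itemize}

\end{document}
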